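\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vp{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\U{\mathbb{U}}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\q{\mathbf{q}}
\def\dfpp{d^\dagger_{\mathrm{fpp}}}

\title{A short proof of the scaling limit of first passage percolation geodesics on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kammerer showed that, in random planar maps with high degrees, the tree of first passage percolation geodesics to the root has a scaling limit. We give a short proof of this theorem. We first encode the tree exactly by independent, uniformly rotated, monotone maps of the circle. Then one elementary discrete-time inequality both constructs the limit and shows that the ancestor relation between large faces converges. The argument needs neither stochastic differential equations nor a limit theorem for flows. We check afterwards that the limit is the one defined by Kammerer's coalescing flow.
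\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Random Boltzmann maps}

We consider first passage percolation on the duals of Boltzmann maps with large faces. Fix a non-zero sequence $\q=(q_k)_{k\ge1}$ of non-negative numbers. A finite rooted bipartite planar map $\m$ with root face $f_r$ receives the weight $\prod_{f\ne f_r}q_{\deg(f)/2}$. Let $W^{(\ell)}$ be the total weight of the maps with $\deg(f_r)=2\ell$, and let $W^{(0)}=1$. \textbf{Throughout, $\q$ is critical non-generic of type $a\in(3/2,5/2)$}, which means that these total weights are finite and that, for some constants $p_\q,c_\q>0$,
\begin{equation}\label{eq:W}
W^{(\ell)}\mathop{\sim}_{\ell\to\infty}\frac{p_\q}{2}\,c_\q^{\ell+1}\ell^{-a}.
\end{equation}
Dividing the weights by $W^{(\ell)}$ gives the Boltzmann law $\P^{(\ell)}$.

Give the edges of the dual map independent exponential lengths of mean $1$. This defines the first passage percolation (fpp) distance $\dfpp$ between faces. The geodesics from the faces to $f_r$ are almost surely unique, and their union is a tree $\T(\m)$ rooted at $f_r$. We write $d_{\T(\m)}$ for the distance in this tree, measured with the same edge lengths. A face is an \emph{ancestor} of $f$ if it lies on the geodesic from $f$ to $f_r$.

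The fpp distance on these maps was first studied by Budd and Curien \cite{BC}, using the peeling exploration of \cite{Bud}. The perimeters seen in this exploration converge to a growth-fragmentation: see \cite{BCK} for triangulations and \cite{BBCK} for the present model. For $a=2$, the scaling limit of the distances from the large faces to the root is given in \cite{KamCLE}. These results do not say where two geodesics merge. That question was answered by Kammerer \cite{Kam}.

\subsection{Main result}

List the faces of $\m$ as $f_1,f_2,\dots$ by non-increasing degree, and set $c_a=\pi/\Gamma(a)$.

\begin{theorem}[Theorem 1.5 of \cite{Kam}]\label{th:main}
Let $a\in(3/2,5/2)$. There is a random countable metric space $\T_a=(\{w_i;\ i\ge1\},d_{\T_a})$ such that, for every $\q$ of type $a$ and for the product topology,
$$
\text{under }\P^{(\ell)},\qquad
\left(\ell^{2-a}d_{\T(\m)}(f_i,f_j)\right)_{i,j\ge1}
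\mathop{\longrightarrow}_{\ell\to\infty}^{(\mathrm d)}
\left(\frac1{2c_ap_\q}\,d_{\T_a}(w_i,w_j)\right)_{i,j\ge1}.
$$
\end{theorem}

The space $\T_a$ is defined in Subsection \ref{ss:limit}. Its points are a root and the positive jumps of the growth-fragmentation. The other results of \cite{Kam}, such as those on the number of faces along a geodesic, are not considered here.

\subsection{Techniques}

The proof in \cite{Kam}, which is the only one we know of, codes the time-reversed exploration by a discrete flow with lattice-valued rotations. It solves a stochastic differential equation (SDE) with jumps by a theorem of Li and Pu \cite{LP}. It then proves that the flows converge, by combining a coupling, a limit theorem for jump diffusions from \cite{JS} and an identification of subsequential limits. Finally it analyses the coalescence times in the Skorokhod topology. Three observations allow us to dispense with these steps.
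\begin{itemize}
\item If the edges around a hole are drawn as arcs of a circle, the rotations can be taken exactly independent and uniform on the circle. The same rotations then serve for all $\ell$ and for the limit. Convergence holds in probability, so we may follow one geodesic at a time.
\item A finite composition of such random maps is stable under centred perturbations of small total variance (Lemma \ref{lem:stab}). Both the small jumps and the discretisation errors are perturbations of this kind.
\item The distances in a tree are determined by the heights and the ancestor relation. Whether $w$ is an ancestor of $v$ depends on the position of a single trajectory at a single time.
\end{itemize}

Several ideas are taken from \cite{Kam}: following geodesics backwards given the perimeters, the limiting circle maps, the independence of the events that given faces lie on a geodesic, the moment bound on small jumps, and the distinction between $a<2$ and $a\ge2$. No result of that paper is assumed. Compositions of uniformly rotated monotone maps are the disturbance flows of Norris and Turner \cite{NT}, and describing fpp growth on a map by random rotations goes back at least to Miller and Sheffield \cite{MS}. Lemma \ref{lem:stab} is a discrete form of the Yamada--Watanabe argument \cite{YW}. Its logarithmic rate is as in \cite{GR}, and it uses monotonicity as in \cite{LP}. The control of the unexplored holes by supermartingales follows \cite{BCK,BBCK}.

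Our inputs are the standard facts on peeling recalled in Subsection \ref{ss:law} and two results of \cite{BBCK}, stated as \eqref{eq:cvP} and \eqref{eq:null}. These two results concern perimeters only.

\subsection{Plan of the paper}

Section \ref{s:peeling} gathers what we need about perimeters. Section \ref{s:circle} contains the encoding and the stability inequality. In Section \ref{s:tree} we define $\T_a$ and prove Theorem \ref{th:main}. Section \ref{s:flow}, which is not used for the convergence, shows that $\T_a$ is the space constructed in \cite{Kam}.

\section{The uniform peeling exploration}\label{s:peeling}

In this section we recall the exploration and couple its perimeters with their scaling limit. Constants $C$ may change from line to line.

\subsection{The law of the exploration}\label{ss:law}

We refer to \cite[Chapters 4 and 5]{Cur}. The explored part of $\m$ is a map with holes. A hole of \emph{size} $p$ is bounded by $2p$ \emph{sides}, each of which belongs to an explored face. At the start only $f_r$ is explored, and there is one hole of size $\ell$. Peeling a side of a hole of size $p$ has two possible kinds of outcome.
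\begin{itemize}
\item \emph{Face step.} For $k\ge0$, with probability $q_{k+1}W^{(p+k)}/W^{(p)}$, a new face of degree $2k+2$ is found. Its other $2k+1$ sides replace the peeled side.
\item \emph{Gluing step.} For $p_1+p_2=p-1$, with probability $W^{(p_1)}W^{(p_2)}/W^{(p)}$, the side is glued to another one. This leaves holes of sizes $p_1\ge0$ on its left and $p_2\ge0$ on its right.
\end{itemize}
Given the explored part, the holes contain independent Boltzmann maps. All this holds for any way of choosing the sides that does not look at the unexplored part.

Let $\omega(p)=W^{(p)}c_\q^{-p}$, and for $k\ge0$ let $\nu(k)=q_{k+1}c_\q^k$ and $\nu(-k-1)=2W^{(k)}c_\q^{-k-1}$. By the probabilities above, a step in a hole of size $p$ produces on average
\begin{equation}\label{eq:mean}
\nu(p'-p)\,\omega(p')/\omega(p)
\end{equation}
holes of size $p'$. It is known \cite[Lemma 5.2, Propositions 5.9 and 5.10]{Cur} that $\nu$ is a probability measure on $\Z$ and that, with $h^\downarrow(p)=4^{-p}\binom{2p}{p}$, for all $p,m\ge1$,
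\begin{equation}\label{eq:nu}
\sum_{p'\ge0}\nu(p'-p)h^\downarrow(p')=h^\downarrow(p),\qquad \nu(\{k:|k|\ge m\})\le Cm^{1-a}.
\end{equation}
Hence the sums over all non-empty holes of $1/\omega(p)\asymp p^a$ and of $h^\downarrow(p)/\omega(p)\asymp p^{a-1/2}$ are supermartingales. The maximal inequality for the first one gives
\begin{equation}\label{eq:max}
\P^{(p)}(\text{some hole reaches size at least }m)\le C(p/m)^a.
\end{equation}

The fpp distance corresponds to the following choice of sides; see \cite{BC} or \cite[Section 13.1]{Cur}. Grow the ball around $f_r$ at unit speed along the dual edges, and peel an edge when its dual is entirely covered. If it is being covered from both ends, pick one of its two sides with a fair coin. The lengths left to cover are independent exponential variables, so each side of each hole is peeled at rate $1$, independently of the unexplored part. A hole of size $p$ therefore waits for an exponential time of mean $1/(2p)$, and then a uniform side is peeled. A face $f$ is found at time $\dfpp(f_r,f)$, and \emph{its parent in $\T(\m)$ is the face to which the peeled side belongs}.

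\subsection{The cell system and the large faces}

A \emph{cell} follows a hole through its successive steps. At a gluing step it continues in the larger hole (the left one in case of a tie), and the other hole starts a daughter cell. Cells are indexed by $\U=\bigcup_{n\ge0}\N^n$, where $ui$ is the daughter of $u$ with the $i$-th largest initial size. Let $P_u(n)$ be the size of the cell $u$ after $n$ of its own steps. The step that creates $ui$ gets the \emph{label} $(u,-,i)$. The step that finds the $i$-th largest face of $u$ gets the label $(u,+,i)$. Ties are broken chronologically. We identify each face with its label, the root face having the label $o$. The set of all possible face labels is
$$
\T_a=\{o\}\cup\{(u,+,i):u\in\U,\ i\ge1\}.
$$

We now describe the limit, following \cite{BBCK}. Let
$$
\lambda(dz)=\frac{\Gamma(a)}{\pi}\,\frac{\mathbf 1_{1/2<z<1}+\cos(a\pi)\mathbf 1_{z>1}}{(z|1-z|)^a}\,dz,
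$$
and note that $\cos(a\pi)>0$. Let $\xi$ be the L\'evy process without Gaussian part whose L\'evy measure is the image of $\lambda$ by $\log$, and whose drift is fixed by the following identity for $a-1<r<2a-1$:
$$
\kappa(r):=\log\E e^{r\xi(1)}+\int_{1/2}^1(1-z)^r\lambda(dz)=\frac1\pi\cos(\pi(r-a+1))\Gamma(r-a+1)\Gamma(2a-1-r).
$$
The process $X$ started from $x>0$ takes the value $xe^{\xi(t)}$ at time $\int_0^t(xe^{\xi(s)})^{a-1}ds$. It reaches $0$ continuously in finite time and stays there. Put $N=\ell^{a-1}/(c_ap_\q)$. By \cite[Proposition 6.6]{BBCK}, with $X$ started from $1$ and for the Skorokhod $J_1$ topology,
\begin{equation}\label{eq:cvP}
\text{under }\P^{(\ell)},\qquad
\left(P_\emptyset(\lfloor Nt\rfloor)/\ell\right)_{t\ge0}\mathop{\longrightarrow}_{\ell\to\infty}^{(\mathrm d)}X.
\end{equation}

\begin{remark}
The weights in \cite{BBCK} satisfy $q_k\sim Cc_\q^{-k}k^{-a}$, but \eqref{eq:cvP} for one $\q$ of type $a$ implies it for all. Indeed, by \eqref{eq:mean}, before absorption $P_\emptyset$ is the $\nu$-random walk $S$, weighted by $\omega(S_n)/\omega(S_0)$ and killed when it steps from some $p$ to below $(p-1)/2$ (with probability $1/2$ in case of equality). The rescaled walk converges to a stable process that depends only on $a$ \cite[Proposition 10.1]{Cur}. So on each interval $[0,t]$ the limit law, restricted to paths bounded away from $0$, does not depend on $\q$. This suffices, because $X$ reaches $0$ continuously and \eqref{eq:max} keeps $P_\emptyset/\ell$ small once it is small.
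\end{remark}

The continuous cell system $(X_u)_{u\in\U}$ starts with $X_\emptyset=X$. Given the earlier generations, the $X_{ui}$ are independent copies of $X$, and $X_{ui}$ starts from the size of the $i$-th largest negative jump of $X_u$. Since $\kappa(a)<0$, it follows from \cite[Section 2.2]{BBCK} that
\begin{equation}\label{eq:null}
\sum_{u\in\U}X_u(0)^a<\infty\qquad\text{a.s.}
\end{equation}
The $i$-th largest positive and negative jumps of $X_u$ get the labels $(u,\pm,i)$. For $v\in\T_a$, let $\Delta_v$ be the size of the jump $v$, with $\Delta_o=1$. Since $\lambda$ has no atoms, all jump sizes are a.s.\ distinct and different from $1$.

\begin{lemma}\label{lem:cells}
The cell systems for all $\ell$ and the continuous one can be coupled so that:
\begin{enumerate}
\item[(i)] almost surely, $P_u(\lfloor N\cdot\rfloor)/\ell\to X_u$ for every $u$, and the rescaled time and size of every labelled jump converge;
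\item[(ii)] the set $\T_a$ can be listed as $w_1,w_2,\dots$ by decreasing $\Delta$, and $\P(f_i=w_i)\to1$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:cvP}, \eqref{eq:max} and the Markov property, for every $\vp>0$,
$$
\lim_{T\to\infty}\limsup_{\ell\to\infty}\P\Big(\sup_{n\ge NT}P_\emptyset(n)>\vp\ell\Big)=0.
$$
As the jumps of $X$ have distinct sizes, the ranked jumps and their times converge jointly with \eqref{eq:cvP}. In particular the initial sizes of the daughters converge. Induction on the generations and self-similarity give joint convergence in law for all cells. We conclude by Skorokhod's representation theorem.

(ii) Let $A_K$ be the set of words of length at most $K$ with letters at most $K$. Explore the cells of $A_K$ to their ends, mothers first. Let $x_1\ell,x_2\ell,\dots$ be the sizes of the remaining holes. The second supermartingale gives $\E\sum_jx_j^{a-1/2}\le C$. A face of degree at least $2\vp\ell$ creates a hole of size at least $\vp\ell$. So by \eqref{eq:max}, the conditional probability that a cell outside $A_K$ finds such a face is at most $C\vp^{-a}\sum_jx_j^a$. For every $\rho>0$, the unconditional probability is thus at most
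$$
\P\big(\max_jx_j>\rho\big)+C\vp^{-a}\rho^{1/2}.
$$
Since sisters are ranked by size, the maximum is attained by a cell of the finite set $A_{K+1}\setminus A_K$. By (i) and \eqref{eq:null}, the bound vanishes when we let $\ell\to\infty$, then $K\to\infty$, then $\rho\to0$.

By (i) and Fatou's lemma, the probability that some $X_u$ with $u\notin A_K$ has a positive jump larger than $\vp$ also vanishes as $K\to\infty$. So only finitely many $\Delta_v$ exceed $\vp$, and the list $(w_i)$ exists. Given $i$, choose $\vp$ and then $K$ so that, with high probability, $\Delta_{w_i}>\vp$ and the cells outside $A_K$ play no role above the level $\vp$. Only the root and the $i$ largest faces of each cell of $A_K$ then compete for the first $i$ places. Their degrees divided by $2\ell$ converge to the distinct limits $\Delta_v$.
\end{proof}

From now on we work with this coupling. Every fixed label exists in $\m$ for $\ell$ large enough.

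\subsection{The branch of a face}

For $z>0$, set $\delta(z)=1-\min(z,1/z)$. Fix $v\in\T_a\setminus\{o\}$. The \emph{branch} of $v$ is the sequence of steps performed in the holes that contain $v$. Let $n$ be their number, so that $v$ is found at step $n$. Step $i$ takes the size of the hole containing $v$ from $p_{i-1}$ to $p_i$, with $p_0=\ell$. We set $z^\ell_i=p_i/p_{i-1}$ and $\delta_i^\ell=\delta(z_i^\ell)$ for $1\le i<n$.

The continuous branch $X^v:[0,\tau_v]\to(0,\infty)$ is defined in the same way. It follows $X_\emptyset$ until the birth of the next cell on the way to $v$, then follows that cell, and so on until the jump $v$ occurs. Let $J_v$ be its set of jump times in $(0,\tau_v)$. For $s\in J_v$ we set $z_s=X^v(s)/X^v(s-)$ and $\delta_s=\delta(z_s)$. The \emph{height} of $v$ is
$$
H(v)=\int_0^{\tau_v}\frac{dt}{X^v(t)},\qquad\text{and }H(o)=0.
$$
Apart from the finitely many changes of cell, the $\log z_s$ are jumps of finitely many copies of $\xi$ over bounded intervals. The form of $\lambda$ near $1$ therefore shows that, almost surely,
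\begin{gather}
\sum_{s\in J_v}\delta_s^\gamma<\infty\quad\text{for all }\gamma>a-1,\label{eq:sum}\\
\sum_{s\in J_v\cap(t,t')}\delta_s\mathbf 1_{z_s>1}=\infty\quad\text{for all }0\le t<t'\le\tau_v,\text{ if }a\ge2.\label{eq:div}
\end{gather}

Lemma \ref{lem:cells}(i) gives the following almost sure properties as $\ell\to\infty$, for each fixed $\vp>0$.
\begin{enumerate}
\item[(B1)] We have $n/N\to\tau_v$, $\liminf\min_{i<n}p_i/\ell>0$ and $N^{-1}\sum_{i=1}^n\ell/p_{i-1}\to H(v)$.
\item[(B2)] Eventually, the steps $i<n$ with $\delta^\ell_i>\vp$ and the jumps $s\in J_v$ with $\delta_s>\vp$ have the same labels in the same order, and the corresponding $z_i^\ell$ converge to the $z_s$. A label that is not on the continuous branch is eventually not on the discrete one.
\end{enumerate}
For (B2), note that no $\delta_s$ equals $\vp$. Moreover a step within a cell with $\delta_i^\ell>\vp$ is a jump of order $\ell$, so its rank stays bounded.

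The remaining steps are controlled by
$$
S^\ell_\gamma(\vp)=\sum_{1\le i<n}\left(\delta^\ell_i+1/p_{i-1}\right)^\gamma\mathbf 1_{\delta^\ell_i\le\vp}.
$$

\begin{lemma}\label{lem:small}
If $\gamma>a-1$, then $\lim_{\vp\to0}\limsup_{\ell\to\infty}\E[S^\ell_\gamma(\vp)\wedge1]=0$.
\end{lemma}

\begin{proof}
Let $\vp<1/2$. A step $p\to p+k$ counted in the sum stays in the same cell and satisfies $\delta(1+k/p)\le|k|/p\le2\vp$. It also satisfies $\omega(p+k)\le C\omega(p)$. By \eqref{eq:mean} and \eqref{eq:nu}, the expected contribution of a step of a cell of size $p\ge1/\vp$ is at most
$$
Cp^{-\gamma}\sum_{|k|\le2\vp p}(|k|+1)^\gamma\nu(k)\le C\vp^{\gamma+1-a}p^{1-a}.
$$
By (B1) we may restrict to the event that $n\le KN$ and $\min_{i<n}p_i\ge\ell/K$, with $K$ large. Sum the bound over those of the first $KN$ steps of each cell of the branch that start from a size at least $\ell/K$. The number of these cells is fixed by $v$. For $\ell\ge K/\vp$ the total is at most $C_{K,v}\,\vp^{\gamma+1-a}$.
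\end{proof}

\section{Geodesics and random maps of the circle}\label{s:circle}

In this section we express the ancestors of a face through a composition of random maps. We then prove that such compositions are stable.

\subsection{Encoding the geodesics}

Write $\|x\|$ for the distance from $x$ to $\Z$. For $z>0$, define a non-decreasing map $\psi_z:\R\to\R$ by
$$
\psi_z(y)=0\vee\left(\tfrac12+z\left(y-\tfrac12\right)\right)\wedge1\quad\text{for }y\in[0,1),\qquad\psi_z(y+1)=\psi_z(y)+1.
$$
On the circle $\R/\Z$, consider the arc of length $\delta(z)$ centred at $0$. If $z>1$, then $\psi_z$ collapses this arc to $0$. If $z<1$, it squeezes the circle onto the complement of this arc. Set
$$
g_z(y)=\psi_z(y)-y,\qquad F_{z,\theta}(x)=\theta+\psi_z(x-\theta)=x+g_z(x-\theta).
$$
The function $g_z$ is $1$-periodic and odd outside $\Z$. In each period it goes monotonically from $-\delta(z)/2$ to $\delta(z)/2$ and back, so its total variation on the circle is $2\delta(z)$. Hence
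\begin{equation}\label{eq:g}
\int_0^1g_z=0,\qquad|g_z|\le\frac{\delta(z)}2,\qquad\int_0^1\big(g_z(x-\theta)-g_z(y-\theta)\big)^2d\theta\le2\delta(z)^2|x-y|.
\end{equation}
We also have $|g_z-g_{z'}|\le|z-z'|/2$.

For integers $p,p'\ge1$, let $R$ be the rounding to the nearest point of $\frac1{2p'}\Z$ if $p'\ge p$, and of $\frac1{2p'}(\Z+\frac12)$ if $p'<p$, with ties rounded upwards. Let $b_{p,p'}=\psi_{p'/p}\circ R-\psi_{p'/p}$. This function is $1$-periodic and odd almost everywhere. Since $\psi_{p'/p}$ is $(p'/p)$-Lipschitz between $y$ and $R(y)$,
\begin{equation}\label{eq:b}
\int_0^1b_{p,p'}=0,\qquad|b_{p,p'}|\le\frac1{4p}.
\end{equation}

Give each label $e$ a \emph{mark} $\Theta_e$, uniform on $[0,1)$, and an exponential variable $\mathcal E_e$ of mean $1$. These variables are independent of each other and of the cell systems, and they do not depend on $\ell$. On the branch of $v$, we write $\Theta_i^\ell$ and $\mathcal E_i^\ell$ for the variables of step $i$, and $\Theta_s$ for the mark of the jump at time $s$. We make one exception: \emph{when the branch enters a daughter cell, we add $1/2$ to the mark}. Modulo $1$, the marks along a branch are still independent and uniform.

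\begin{proposition}\label{prop:code}
The tree $\T(\m)$ can be built from the cell system and these variables so that the following holds almost surely for every face $v\ne o$. First, $\dfpp(o,v)=\sum_{i=1}^n\mathcal E^\ell_i/(2p_{i-1})$. Second, define
\begin{equation}\label{eq:y}
y_{n-1}=\Theta_v,\qquad y_{i-1}=F_{z_i^\ell,\Theta_i^\ell}(y_i)+b_{p_{i-1},p_i}(y_i-\Theta^\ell_i)\quad\text{for }1\le i<n.
\end{equation}
Then the ancestors of $v$ other than $o$ and $v$ are the faces found at the face steps $i<n$ such that
\begin{equation}\label{eq:anc}
\|y_i-\Theta^\ell_i\|<\frac{\delta_i^\ell}2+\frac1{4p_i}.
\end{equation}
\end{proposition}

\begin{proof}
At each step, the waiting time, the peeled side and the resulting sizes are independent given the past. The later sizes depend on the past only through the current ones. So we may sample all the sizes first, and then choose independently the waiting time of each step and its position, which is uniform among the $2p$ rotations of the hole. This gives the formula for $\dfpp(o,v)$.

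We use the marks to choose the positions. Draw the sides of a hole of size $p$, in cyclic order, as $2p$ half-open arcs of equal length that partition $\R/\Z$. Every translate of $\frac1{2p}\Z$ has exactly one point in each side. Draw the first hole arbitrarily, and perform a step with mark $\theta$ as follows.

\emph{Face step from $p$ to $p'=p+k$.} Peel the side containing $\theta$. Centre the sides of the new hole at the points $\theta+j/(2p')$, giving those with $|j|\le k$ to the new face. The map $F_{p'/p,\theta}$ sends these $2k+1$ centres to $\theta$. It sends the other centres, in order, to the points $\theta+i/(2p)$ with $1\le i<2p$, which lie in the corresponding old sides.

\emph{Gluing step from $p$ to $p'$, with a daughter of size $p''=p-1-p'$.} Glue the two sides containing $\theta\pm(p''+\frac12)/(2p)$, the daughter being the hole around $\theta$. Centre the sides of the continuing hole at the points $\theta+(j+\frac12)/(2p')$, $0\le j<2p'$. The map $F_{p'/p,\theta}$ sends them to the points $\theta+(p''+\frac32+j)/(2p)$. Centre the sides of the daughter at the points $\theta+\frac12+(j+\frac12)/(2p'')$, $0\le j<2p''$. Modulo $1$, the map $F_{p''/p,\theta+1/2}$ sends them to the points $\theta+(j+\frac12-p'')/(2p)$. Again each image lies in the corresponding old side. Empty holes need no drawing.

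As $\theta$ is uniform and independent of the old drawing, the position of the step has the required law. The recursion \eqref{eq:y} moves $y_i$ to the centre of its side and then applies the map above. Thus $y_{n-1}$ lies in the side peeled to find $v$. Going backwards, $y_i$ stays in this side until the step that created it, which found the parent of $v$. It then passes to the side peeled at that step, and so on until it lies in a side of $f_r$. Finally, the sides of the face found at step $i$ form the arc centred at $\Theta_i^\ell$ of length $(2k+1)/(2p_i)=\delta_i^\ell+1/(2p_i)$. This gives \eqref{eq:anc}.
\end{proof}

\subsection{A stability inequality}

The bound in the next lemma does not involve the number of maps.

\begin{lemma}\label{lem:stab}
Let $(\mathcal F_i)_{0\le i\le m}$ be a filtration, let $z_1,\dots,z_m>0$ and let $\eta\in(0,1)$. For $1\le i\le m$, let $\theta_i$ and $B_i$ be $\mathcal F_i$-measurable. Assume that $\theta_i$ is uniform modulo $1$ and independent of $\mathcal F_{i-1}$, that $\E[B_i\mid\mathcal F_{i-1}]=0$, and that $\sum_i\E B_i^2\le\eta$. Starting from the same $\mathcal F_0$-measurable point, define
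$$
Y_i=F_{z_i,\theta_i}(Y_{i-1}),\qquad Z_i=F_{z_i,\theta_i}(Z_{i-1})+B_i.
$$
Then
$$
\E|Z_m-Y_m|\le\frac{3+6\sum_i\delta(z_i)^2}{\log(1/\eta)}.
$$
\end{lemma}

When $z_i=1$ the map is the identity, and no $\theta_i$ is needed.

\begin{proof}
Let $\Phi$ be the even function with $\Phi(0)=\Phi'(0)=0$ and $\Phi''(x)=1/(|x|+\eta)$. Suppose that $D$ and $D+A$ are both non-negative or both non-positive. Put $x=|D|+\eta$ and $x'=|D+A|+\eta$, so that $|x'-x|=|A|$. The inequalities $\log t\le t-1$ and $|\log t|\le|t-1|/\sqrt t$ give
\begin{gather*}
\Phi(D+A)-\Phi(D)-\Phi'(D)A=x'\log(x'/x)-(x'-x)\le A^2/x,\\
|\Phi'(D+A)-\Phi'(D)|=|\log(x'/x)|\le|A|/\sqrt{x\eta}.
\end{gather*}
For any $B$, we have $\Phi(D+A+B)\le\Phi(D+A)+\Phi'(D+A)B+B^2/(2\eta)$. Combining these bounds with $|AB|/\sqrt{x\eta}\le A^2/(2x)+B^2/(2\eta)$, we get
\begin{equation}\label{eq:Phi}
\Phi(D+A+B)\le\Phi(D)+\Phi'(D)(A+B)+\frac32\,\frac{A^2}{|D|+\eta}+\frac{B^2}\eta.
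\end{equation}

Take $D=Z_{i-1}-Y_{i-1}$, $A=g_{z_i}(Z_{i-1}-\theta_i)-g_{z_i}(Y_{i-1}-\theta_i)$ and $B=B_i$. The sign condition holds because $F_{z_i,\theta_i}$ is non-decreasing. Given $\mathcal F_{i-1}$, by \eqref{eq:g}, the sum $A+B$ is centred and $A^2$ has mean at most $2\delta(z_i)^2|D|$. Taking expectations in \eqref{eq:Phi} and summing over $i$ yields
$$
\E\,\Phi(Z_m-Y_m)\le3\sum_i\delta(z_i)^2+1.
$$
For $t\ge\sqrt\eta$ we have $\Phi'(t)=\log(1+t/\eta)\ge\frac12\log(1/\eta)$. Hence $|t|\le\sqrt\eta+2\Phi(t)/\log(1/\eta)$ for all real $t$. The lemma follows since $\sqrt\eta\le1/\log(1/\eta)$.
\end{proof}

\section{Scaling limit of the tree of geodesics}\label{s:tree}

In this section we apply Lemma \ref{lem:stab} twice, first to define the limit and then to prove the convergence.

\subsection{The tree of the positive jumps}\label{ss:limit}

Fix $v\ne o$ and condition on the cell systems. By \eqref{eq:sum}, the sum $V=\sum_{s\in J_v}\delta_s^2$ is finite. For $t\in[0,\tau_v)$ and $\vp>0$, let $s_1<\dots<s_m$ be the times $s\in J_v$ with $s>t$ and $\delta_s>\vp$, and set
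$$
Y^{v,\vp}(t)=F_{z_{s_1},\Theta_{s_1}}\circ\dots\circ F_{z_{s_m},\Theta_{s_m}}(\Theta_v).
$$
For $\vp'<\vp$, compare $Y^{v,\vp'}(t)$ with $Y^{v,\vp}(t)$ by Lemma \ref{lem:stab}, revealing the marks in decreasing order of time. A jump with $\vp'<\delta_s\le\vp$ counts as the identity map plus a centred perturbation bounded by $\delta_s$. With $\eta_\vp=\sum_{s\in J_v}\delta_s^2\mathbf 1_{\delta_s\le\vp}$, we obtain for small $\vp$
$$
\E\big|Y^{v,\vp'}(t)-Y^{v,\vp}(t)\big|\le\frac{3+6V}{\log(1/\eta_\vp)}.
$$
So $Y^{v,\vp}(t)$ converges in conditional $L^1$ as $\vp\to0$, uniformly in $t$. Its limit $Y^v(t)$ depends only on $\Theta_v$ and on the marks of the branch strictly after $t$.

We write $w\preceq v$, and call $w$ an ancestor of $v$, if $w\in\{o,v\}$, or if $w$ is a positive jump of the branch of $v$ at a time $s\in J_v$ such that
\begin{equation}\label{eq:ancc}
\|Y^v(s)-\Theta_s\|<\delta_s/2.
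\end{equation}
The only ancestor of $o$ is $o$. For $v,v'\in\T_a$, define
\begin{equation}\label{eq:d}
M(v,v')=\sup\{H(w):w\preceq v,\ w\preceq v'\},\qquad d_{\T_a}(v,v')=H(v)+H(v')-2M(v,v').
\end{equation}
If $v\ne v'$, one of the two branches continues for a positive time beyond their common part. Thus $M(v,v')<\max(H(v),H(v'))$ and $d_{\T_a}(v,v')>0$. The triangle inequality will be inherited from $\T(\m)$.

Each $\Theta_s$ is uniform and independent of the later marks. Given the cell systems, the variables $Y^v(s)-\Theta_s$ are therefore independent and uniform modulo $1$. So the events \eqref{eq:ancc} are independent, with probabilities $\delta_s$. By \eqref{eq:div} and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:dense}
\text{if }a\ge2,\text{ the heights of the ancestors of }v\text{ are dense in }[0,H(v)].
\end{equation}

\subsection{Proof of the scaling limit}

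Write $w\preceq_\ell v$ if $w$ is an ancestor of $v$ in $\T(\m)$, and set $H_\ell(v)=2c_ap_\q\ell^{2-a}\dfpp(o,v)$.

\begin{proposition}\label{prop:anc}
For all $v,w\in\T_a$, we have $H_\ell(v)\to H(v)$ and $\mathbf 1_{w\preceq_\ell v}\to\mathbf 1_{w\preceq v}$ in probability.
\end{proposition}

\begin{proof}
We may assume that $v\ne o$ and $w\notin\{o,v\}$. Condition on the cell systems. By Proposition \ref{prop:code}, $H_\ell(v)=N^{-1}\sum_{i=1}^n\mathcal E_i^\ell\,\ell/p_{i-1}$. By (B1), its conditional mean tends to $H(v)$ and its conditional variance is $O(1/N)$.

If $w$ is not on the continuous branch of $v$, both indicators eventually vanish by (B2). Otherwise, let $s$ be its time and $j$ its step. We claim that $y_j\to Y^v(s)$ in probability. Fix $\vp>0$ and take $\ell$ large enough for (B2) to apply. For $i=n-1,\dots,j+1$, write \eqref{eq:y} as
$$
y_{i-1}=F_{\hat z_i,\Theta_i^\ell}(y_i)+B_i,\qquad B_i=\big(g_{z_i^\ell}-g_{\hat z_i}+b_{p_{i-1},p_i}\big)(y_i-\Theta_i^\ell).
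$$
Here $\hat z_i$ is the ratio of the continuous jump with the same label if $\delta_i^\ell>\vp$, and $\hat z_i=1$ otherwise. Without the $B_i$, this recursion ends exactly at $Y^{v,\vp}(s)$.

By \eqref{eq:g} and \eqref{eq:b}, each $B_i$ is centred given the later marks. The steps with $\delta_i^\ell\le\vp$ contribute at most $S_2^\ell(\vp)$ to $\sum_iB_i^2$. The other steps are bounded in number, and for them $|B_i|\le|z_i^\ell-\hat z_i|/2+1/(4p_{i-1})\to0$. So $\sum_iB_i^2\le\eta:=S_2^\ell(\vp)+\vp$ for large $\ell$. When $\eta<1$, Lemma \ref{lem:stab} gives the conditional bound
$$
\E\big|y_j-Y^{v,\vp}(s)\big|\le\frac{3+6V}{\log(1/\eta)}.
$$
Let $\ell\to\infty$ and then $\vp\to0$. The claim follows from Lemma \ref{lem:small} with $\gamma=2$.

Both sides of \eqref{eq:anc}, taken at $i=j$, thus converge in probability to the two sides of \eqref{eq:ancc}. The latter are almost surely different, so the indicators converge.
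\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $v,v'\in\T_a$ and write $M=M(v,v')$. Let $M_\ell$ be the value of $H_\ell$ at the last common ancestor of $v$ and $v'$ in $\T(\m)$. We show that $M_\ell\to M$ in probability; this is trivial if $v=o$. Any subsequence has a further subsequence along which the countably many convergences of Proposition \ref{prop:anc} hold almost surely, and we work along it.

Each common ancestor for $\preceq$ is eventually a common ancestor for $\preceq_\ell$. Hence $\liminf M_\ell\ge M$. For the upper bound we distinguish two cases.

\emph{Case $a\ge2$.} If $M=H(v)$, it suffices to note that $M_\ell\le H_\ell(v)$. Otherwise, for any $\rho>0$, \eqref{eq:dense} provides $w\preceq v$ with $M<H(w)<M+\rho$. By the definition of $M$, we have $w\not\preceq v'$. For large $\ell$ the face $w$ is then an ancestor of $v$ but not of $v'$, so $M_\ell\le H_\ell(w)$. Thus $\limsup M_\ell\le M+\rho$.

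\emph{Case $a<2$.} Consider the event that some ancestor of $v$ is found at a step $i<n$ with $\delta_i^\ell\le\vp$. By \eqref{eq:anc}, its probability given the cell systems is at most $S_1^\ell(\vp)$. By Lemma \ref{lem:small} with $\gamma=1$, its probability vanishes as $\ell\to\infty$ and then $\vp\to0$. Outside this event and for large $\ell$, by (B2), all ancestors of $v$ in $\T(\m)$ lie in the finite set made of $o$, $v$ and the positive jumps of the branch with $\delta_s>\vp$. Then $M_\ell$ is the maximum of $H_\ell(w)\mathbf 1_{w\preceq_\ell v}\mathbf 1_{w\preceq_\ell v'}$ over this set. This maximum converges to a limit that is at most $M$.

In both cases we conclude that, in probability,
$$
2c_ap_\q\ell^{2-a}d_{\T(\m)}(v,v')=H_\ell(v)+H_\ell(v')-2M_\ell\ \longrightarrow\ d_{\T_a}(v,v').
$$
In particular $d_{\T_a}$ satisfies the triangle inequality, so it is a distance. As there are countably many labels, the convergence also holds for the random labels $w_i,w_j$. By Lemma \ref{lem:cells}(ii), we may replace them by $f_i,f_j$ on the left-hand side.
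\end{proof}

\section{Link with the coalescing flow}\label{s:flow}

In this section we check that \eqref{eq:d} is the metric of \cite[Section 5.1]{Kam}. We start by restating that construction in our notation.\footnote{We read positions modulo $1$ at a change of cell. We also measure heights by $\int dt/X$, as in \cite[(4.3)]{Kam}. In the time scale of $\xi$, this is the integral of the cell size to the power $a-2$. The integrand $e^{(2-a)\xi_w}$ displayed in \cite[Section 5.1]{Kam} appears to be a misprint for it.}

There, each cell carries a flow that runs backwards in time. It solves an SDE driven by the compensated Poisson measure of the jumps. A jump with ratio $z$ and uniform variable $U$ displaces $x$ by
$$
z\big(\{x-U\}-(1-1/z)_+\big)_+-\{x-U\}+\delta(z)/2,
$$
where $\{\cdot\}$ is the fractional part. This equals $g_z(x-\theta)$ for the uniform mark $\theta=U+(1-1/z)_+/2$. The trajectory of a positive jump starts from the mark of that jump.

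When a trajectory reaches the birth of its cell at a position $y$, it continues in the mother cell from $\theta+(1-z)(\{y\}-\frac12)$, where $(z,\theta)$ describes the negative jump of the mother. Modulo $1$, this point is $F_{1-z,\theta+1/2}(y+\theta+\frac12)$. Rotate the circle of each daughter by $\theta+\frac12$, one generation after another. This preserves the law of the marks and turns the rule for changing cells into ours.

The compensator vanishes by \eqref{eq:g}. Given the cell system, the trajectory of $v$ therefore solves
\begin{equation}\label{eq:sde}
Z(t)=\Theta_v+\sum_{s\in J_v,\ s>t}g_{z_s}(Z(s)-\Theta_s),\qquad0\le t<\tau_v,
\end{equation}
where $Z(t)$ depends only on $\Theta_v$ and on the marks after $t$. The series is an $L^2$ martingale in reversed time, and we take a version that is c\`adl\`ag in $t$.

For distinct $v,v'\ne o$, let $\beta$ be the time at which their branches separate or one of them ends. Let $\sigma$ be the supremum of the times $t<\beta$ at which their trajectories agree modulo $1$, with $\sup\emptyset=0$. The distance of \cite{Kam} is $H(v)$ between $o$ and $v$, and $H(v)+H(v')-2\int_0^\sigma dt/X^v(t)$ between $v$ and $v'$.

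\begin{proposition}
The process $Y^v$ is the unique solution of \eqref{eq:sde}, and almost surely $\int_0^\sigma dt/X^v(t)=M(v,v')$. Hence the two constructions give the same metric space.
\end{proposition}

\begin{proof}
We condition on the cell system. The process $Y^{v,\vp}$ solves \eqref{eq:sde} with the sum restricted to $\delta_s>\vp$. By orthogonality and \eqref{eq:g}, the squared $L^2$ distance between this sum and the full series evaluated along $Y^v$ is at most $\eta_\vp+2V\sup_s\E|Y^{v,\vp}(s)-Y^v(s)|$. This tends to $0$, so $Y^v$ is a solution. If $Z$ is any solution, group the terms between consecutive jumps with $\delta_s>\vp$ into single perturbations. They are centred and have total variance at most $\eta_\vp$. Lemma \ref{lem:stab} gives $Y^{v,\vp}(t)\to Z(t)$, so $Z=Y^v$.

Let $G(t)=\|Y^v(t)-Y^{v'}(t)\|$ for $t<\beta$. For uniform $\theta$, monotonicity and \eqref{eq:g} give $\E\|F_{z,\theta}(x)-F_{z,\theta}(y)\|\le\|x-y\|$. Letting $\vp\to0$, we see that $G$ is a non-negative supermartingale in reversed time, so it is absorbed at $0$. Thus $G=0$ on $[0,\sigma)$. A common ancestor at time $s$ forces $G(s-)=0$, hence $s\le\sigma$. This proves $M(v,v')\le\int_0^\sigma dt/X^v(t)$.

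For the converse we may assume that $\sigma>0$. If $a\ge2$, we conclude by \eqref{eq:dense}, since the ancestors of $v$ before time $\sigma$ are also ancestors of $v'$. Let now $a<2$. We show that there is a common ancestor at time $\sigma$.

Suppose first that $\sigma=\beta$. If the branches separated at $\beta$, the two trajectories would lie in disjoint open arcs at time $\beta-$, contradicting $G(\beta-)=0$. So one branch ends there, say that of $v$. Then $G(\beta-)=0$ means that $v\preceq v'$.

Suppose next that $\sigma<\beta$. It suffices to show that $G(\sigma)>0$. Indeed, a jump at time $\sigma$ then identifies two distinct points of the circle, so it is positive and both points lie in its collapsed arc. For $z\le2$ we have
$$
|g_z(x)-g_z(y)|\le\frac{2\delta(z)}{\|x\|}\,\|x-y\|.
$$
This follows from $|g_z|\le\delta(z)/2$ if $\|x-y\|\ge\|x\|/2$, and from $|g_z'(t)|\le\delta(z)/\|t\|$ otherwise. Put $L_s=2\delta_s/\|Y^v(s)-\Theta_s\|$. For $\gamma\in(a-1,1)$, \eqref{eq:sum} gives $\E\sum_sL_s^\gamma=C\sum_s\delta_s^\gamma<\infty$, so $\sum_sL_s<\infty$. Choose $t'\in(\sigma,\beta)$ such that $z_s\le2$ on $(\sigma,t']$ and $\sum_{\sigma<s\le t'}L_s\le1/2$. The series \eqref{eq:sde} converges absolutely, so for $t\in(\sigma,t']$,
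$$
G(t)\le G(\sigma)+\sum_{\sigma<s\le t}L_sG(s)\le G(\sigma)+\frac12\sup_{(\sigma,t']}G.
$$
Hence $G(\sigma)\ge\frac12\sup_{(\sigma,t']}G$, which is positive by the definition of $\sigma$.
\end{proof}

\end{document}
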